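\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\conn}[1]{\stackrel{#1}{\longleftrightarrow}}

\title[A counting proof for metric graph loop soup]{A counting proof of the percolation threshold\\ for metric graph loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B43}
\keywords{Percolation threshold, loop soup, metric graph}

\begin{document}

\begin{abstract}
Chang, Du and Li proved that the loop soup on a quasi-transitive transient metric graph percolates at every intensity above $1/2$. We give a simpler proof, in which one first-moment count replaces their differential inequality. It needs neither Russo's formula, nor the FKG inequality, nor a strong Markov property of the soup.
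\end{abstract}

\maketitle

\section{Introduction and the main result}

A loop soup is a Poisson cloud of Markovian loops. Lawler and Werner \cite{LW} constructed the Brownian version, and Le Jan \cite{LeJ} showed that on a transient graph the occupation field at intensity $1/2$ is half the square of the Gaussian free field. Whether the loops form large clusters was studied in the plane in \cite{SW}, and on discrete graphs in \cite{LJL,CS}.

Lupu \cite{Lupu} moved the question to metric graphs, whose edges are intervals along which the loops travel continuously. There the clusters at intensity $1/2$ are the sign clusters of the free field, and their two-point function is explicit. By \cite{Lupu} and the work of Drewitz, Pr\'evost and Rodriguez \cite{DPR}, these clusters are bounded on every quasi-transitive transient metric graph. Chang, Du and Li \cite{CDL} then proved that on such graphs percolation occurs at every larger intensity, so that the threshold is $1/2$. More recently, M\"onch \cite{Monch} computed the threshold on metric trees by a method specific to trees. His examples show that it can exceed $1/2$ when degrees are unbounded.

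The proof in \cite{CDL} adds a Bernoulli noise to the soup of intensity $1/2$ and differentiates a connection probability in the noise parameter. It requires a Russo formula and an FKG inequality for the noised model, as well as a strong Markov property at a random closed subset of the metric graph, which is drawn from the general theory of Markov random fields. The resulting differential inequality is then integrated. The purpose of this note is to show that all of these steps can be dropped. We work at one fixed intensity, and use only Lupu's two-point formula and the independence of a Poisson process on disjoint sets.

Let $\Pb_\alpha$ be the law of the loop soup of intensity $\alpha$ on a metric graph $\cG$, and let $\{x_o\longleftrightarrow\infty\}$ be the event that the cluster of the point $x_o\in\cG$ is unbounded for the graph distance.

\begin{thm}\label{thm:main}
Let $\cG$ be a transient metric graph whose degrees and edge weights are bounded from above, for instance a quasi-transitive one. For every $x_o\in\cG$ there is $c_0>0$ such that
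\[
\Pb_\alpha[x_o\longleftrightarrow\infty]\ \ge\ c_0\min\{\alpha-1/2,\,1\}\qquad\text{for all }\alpha>1/2.
\]
\end{thm}

This contains Theorem~1 of \cite{CDL}, together with the extension described in Remark~9(1) there.

The proof estimates the expected number of \emph{gates}. These are the vertices at which one small extra loop would join the intensity-$1/2$ cluster of $x_o$ to the cluster of a distant boundary. Filling in different gates produces disjoint events, so the expected number of gates is at most a constant times the connection probability. On the other hand, given that the connection fails, Lupu's formula bounds this expectation from below. Comparing the two bounds gives the theorem.

Several ingredients are borrowed. From \cite{CDL} we take the use of the surplus intensity as a local noise spanning two edges, and the idea of summing Lupu's formula over a boundary. Conditioning on the cluster of the boundary comes from Duminil-Copin and Tassion \cite{DCT}, and the sum in Lemma~\ref{lem:sum} is the analogue of their $\varphi(S)$. Splitting a connection according to its first pivotal is a classical device; see e.g.\ \cite{AB}. For Bernoulli percolation, Vanneuville \cite{Van} gave a derivative-free proof of sharpness by a different method. What is new here is the count of gates, and a way of conditioning that involves only finitely many vertex sets.

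\section{Preliminaries}\label{sec:prelim}

This section fixes notation, recalls what we need from \cite{LeJ,Lupu}, and introduces the noise.

Let $(V,E)$ be a connected, locally finite graph with weights $\lambda_{x,y}=\lambda_{y,x}>0$ on its edges. Set $\lambda_{x,y}=0$ for non-adjacent $x,y$, put $w(x)=\sum_y\lambda_{x,y}$, and write $\dist$ for the graph distance. The \emph{metric graph} $\cG$ is obtained by turning each edge $xy$ into a closed interval of length $(2\lambda_{x,y})^{-1}$. It is \emph{quasi-transitive} if the weight-preserving automorphisms have finitely many orbits on $V$. Brownian motion on $\cG$, observed on $V$ in its local time, is the Markov chain $X$ that jumps from $x$ to $y$ at rate $\lambda_{x,y}$. We assume that $X$ is transient, so $V$ is infinite, and denote by $G(x,y)<\infty$ the expected time spent at $y$ by $X$ started from $x$.

The \emph{loop soup} of intensity $\alpha$ is the Poisson process of loops with intensity measure $\alpha\mu$, where $\mu$ is the Brownian loop measure of $\cG$, normalized as in \cite[Section~2]{Lupu}. Two points are in the same \emph{cluster} if they are joined by a finite chain of loops, each meeting the next.\footnote{In \cite{CDL}, any path in the union of the loops counts as a connection. A chain of loops provides such a path, so Theorem~\ref{thm:main} also holds under that convention.} The \emph{print} of a loop is the cyclic sequence of vertices that it successively visits. If $x,y$ are consecutive in the print, the loop covers the edge $xy$. The prints form the random walk loop soup \cite[Section~2]{Lupu}. In particular \cite[Chapter~2]{LeJ}, if a cyclic nearest-neighbor sequence $(x_1,\dots,x_k)$, $k\ge2$, is not a repetition of a shorter one, then
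\begin{equation}\label{eq:mass}
\mu\big(\text{loops with print }(x_1,\dots,x_k)\big)=\prod_{i=1}^k\frac{\lambda_{x_i,x_{i+1}}}{w(x_i)},\qquad x_{k+1}=x_1.
\end{equation}

In proving Theorem~\ref{thm:main} we may assume that, for some $0<a\le b<\infty$,
\begin{equation}\label{eq:ab}
x_o\in V,\qquad \lambda_{x,y}\ge a\ \text{ for all }xy\in E,\qquad w(x)\le b\ \text{ for all }x\in V.
\end{equation}
Indeed, all edges have length at least some $\ell>0$. Cut each of them into finitely many pieces with lengths in $[\ell,2\ell)$, and cut once more at $x_o$ if necessary. The new vertices have degree two and change neither the Brownian motion nor the soup. A cluster containing infinitely many vertices of the new graph meets infinitely many old edges, so it is unbounded in the old graph. We assume \eqref{eq:ab} from now on.

\smallskip

For a finite set $S\subset V$, let $U_S\subset\cG$ consist of $S$ and the interiors of all edges with an endpoint in $S$. Let $G_S$ be the Green's function of $X$ killed on leaving $S$. We write $x\conn{S}y$ if $x$ and $y$ are joined by a finite chain of loops contained in $U_S$.

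\begin{prop}[{Lupu \cite[Proposition~5.2]{Lupu}}]\label{prop:lupu}
For every finite $S\subset V$ and $x,y\in S$,
\[
\Pb_{1/2}\big[x\conn{S}y\big]=\frac2\pi\arcsin\frac{G_S(x,y)}{\sqrt{G_S(x,x)\,G_S(y,y)}}.
\]
\end{prop}

Here Lupu's result is applied to the network on $S$ in which every edge leaving $S$ acts as killing at its endpoint in $S$. It is a direct consequence of his coupling: assigning independent fair signs to the clusters produces the signs of a centered Gaussian vector $\phi$ with covariance $G_S$, and both sides equal $\Eb[\operatorname{sgn}\phi_x\operatorname{sgn}\phi_y]$.

\begin{lem}\label{lem:sum}
For every finite $S\subset V$ containing $x_o$,
\[
\sum_{x\in S,\ y\notin S}\lambda_{x,y}\,\Pb_{1/2}\big[x_o\conn{S}x\big]\ \ge\ \kappa:=\frac2\pi\sqrt{\frac{a}{G(x_o,x_o)}}.
\]
\end{lem}

\begin{proof}
For $z,x\in S$ and $y\notin S$, the product $G_S(z,x)\lambda_{x,y}$ is the probability that $X$, started from $z$, first leaves $S$ by a jump from $x$ to $y$. Taking $z=x_o$ gives
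\begin{equation}\label{eq:exit}
\sum_{x\in S,\ y\notin S}G_S(x_o,x)\,\lambda_{x,y}=1.
\end{equation}
Taking $z=x$ gives $G_S(x,x)\le1/a$ whenever $x$ has a neighbor outside $S$. Since $\arcsin t\ge t$ and $G_S\le G$, Proposition~\ref{prop:lupu} yields $\Pb_{1/2}[x_o\conn{S}x]\ge\kappa\,G_S(x_o,x)$ for such $x$. Insert this into \eqref{eq:exit}.
\end{proof}

It remains to describe the noise. Fix $\alpha>1/2$ and realize the soup of intensity $\alpha$ as $\omega\cup\omega'$, where $\omega$ and $\omega'$ are independent soups of intensities $1/2$ and $\alpha-1/2$. Let $\Pb$ be their joint law. For a vertex $y$ with neighbors $z_1,\dots,z_k$, listed in some fixed order, let $\Gamma_y$ be the set of loops with print $(y,z_1,y,z_2,\dots,y,z_k)$. Call $y$ \emph{marked} if $\omega'$ contains a loop of $\Gamma_y$.

The print of such a loop uses exactly the edges at $y$, so the sets $\Gamma_y$ are disjoint. As $k\le b/a$, formula \eqref{eq:mass} gives $\mu(\Gamma_y)\ge m:=(a/b)^{2b/a}$. Hence the marks are independent of each other and of $\omega$, and each vertex is marked with probability at least
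\[
p:=1-e^{-(\alpha-1/2)m}.
\]
An edge is \emph{covered} if it lies in the union of finitely many loops of $\omega$. It is \emph{open} if it is covered or has a marked endpoint. The two endpoints of an open edge are in the same cluster of $\omega\cup\omega'$.

\section{Proof of the main result}

Fix a finite set $\Lambda\subset V$ containing $x_o$, and define
\begin{align*}
C&=\{v\in V:\ v\text{ is joined to }x_o\text{ by a path of covered edges}\},\\
K&=\{v\in V:\ v\text{ is joined to }V\setminus\Lambda\text{ by a path of open edges}\}.
\end{align*}
Paths of length zero are allowed, so $x_o\in C$ and $V\setminus\Lambda\subset K$. Note that $C$ does not depend on the marks. Theorem~\ref{thm:main} follows from the next inequality, whose constant does not depend on $\Lambda$ or $\alpha$.

\begin{prop}\label{prop:key}
With $c=\min\{1,\kappa/b\}$, we have $\Pb[x_o\in K]\ge c\,p\,\Pb[x_o\notin K]$.
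\end{prop}

\begin{proof}
Say that a vertex $y$ \emph{touches} a set $A\subset V$ if $\dist(y,A)\le1$. All edges at a marked vertex are open, so
\begin{equation}\label{eq:obs}
\text{if a marked vertex touches both $C$ and $K$, then }x_o\in K.
\end{equation}
Call $y$ a \emph{gate} if $x_o\notin K$ and $y$ touches both $C$ and $K$. Let $N$ be the number of gates. We show that
\[
\Pb[x_o\in K]\ \ge\ p\,\Eb[N]\qquad\text{and}\qquad\Eb[N]\ \ge\ c\,\Pb[x_o\notin K].
\]

\smallskip\noindent\emph{The first inequality.}
For $y\in V$, let $K_y\subset K$ be the set obtained in place of $K$ when $y$ is declared unmarked, and put
\[
E_y=\{x_o\notin K_y,\ y\text{ touches both }C\text{ and }K_y\},\qquad F_y=E_y\cap\{y\text{ is marked}\}.
\]
The event $E_y$ does not depend on the mark at $y$, so $\Pb[F_y]\ge p\,\Pb[E_y]$. By \eqref{eq:obs}, $F_y$ implies $x_o\in K$. Again by \eqref{eq:obs}, a gate $y$ is unmarked, so that $K_y=K$ and $E_y$ occurs.

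The events $F_y$ are disjoint. To see this, suppose that $F_y$ and $F_z$ both occur, with $y\ne z$. When the mark at $y$ is erased, $z$ is still marked and touches $C$, so it is still joined to $x_o$. Since $x_o\notin K_y$, we get $z\notin K_y$. The paths joining the vertices of $K_y$ to $V\setminus\Lambda$ in this configuration stay in $K_y$, so they avoid $z$ and do not need its mark. Therefore $K_y\subset K_z$, and $y$ touches both $C$ and $K_z$. Applying \eqref{eq:obs} to the configuration in which only the mark at $z$ is erased, we find $x_o\in K_z$. This contradicts $F_z$.

Consequently,
\[
\Pb[x_o\in K]\ \ge\ \sum_y\Pb[F_y]\ \ge\ p\sum_y\Pb[E_y]\ \ge\ p\,\Eb[N].
\]

\smallskip\noindent\emph{The second inequality.}
The set $K$ takes finitely many values. Fix a set $A$ with $x_o\notin A$ and $\Pb[K=A]>0$. It suffices to prove that $\Eb[N\mid K=A]\ge c$. If $x_o$ touches $A$, then $x_o$ is itself a gate on $\{K=A\}$, and there is nothing more to show. Otherwise $x_o$ belongs to
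\[
S=\{x\in V:\ \dist(x,A)\ge2\}\subset\Lambda.
\]
Let $x\in S$ and $y\notin S$ be neighbors, so that $y$ touches $A$. If $x_o\conn{S}x$ in $\omega$, then the connecting chain of loops contains a simple path from $x_o$ to $x$. This path consists of whole edges, so $x\in C$ and $y$ touches $C$. Thus, on $\{K=A\}$,
\begin{equation}\label{eq:count}
bN\ \ge\sum_{y\text{ is a gate}}w(y)\ \ge\sum_{x\in S,\ y\notin S}\lambda_{x,y}\,\mathbf 1\big\{x_o\conn{S}x\text{ in }\omega\big\}.
\end{equation}
The event $\{K=A\}$ says that each vertex of $A$ is joined to $V\setminus\Lambda$ by an open path within $A$, and that no edge from $A$ to $V\setminus A$ is open. It is therefore determined by the marks and by the loops of $\omega$ that meet an edge with an endpoint in $A$. Such an edge has no endpoint in $S$, so it is disjoint from $U_S$. The last sum in \eqref{eq:count} depends only on the loops of $\omega$ contained in $U_S$, and is thus independent of $\{K=A\}$. By Lemma~\ref{lem:sum}, $\Eb[N\mid K=A]\ge\kappa/b\ge c$.
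\end{proof}

\begin{rem}
A loop through a neighbor of $A$ can help to cover an edge at $A$, so the event $\{K=A\}$ carries information about such loops. Leaving the neighbors of $A$ out of $S$ makes the independence exact. A mark opens all edges at a vertex so that one mark suffices to cross this omitted layer.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:key} gives $\Pb[x_o\in K]\ge cp/(1+cp)\ge cp/2$. As $\Lambda$ increases to $V$, the events $\{x_o\in K\}$ decrease to the event that open paths join $x_o$ to infinitely many vertices. On that event, the cluster of $x_o$ in $\omega\cup\omega'$ is unbounded. Hence, by concavity of $t\mapsto1-e^{-mt}$,
\[
\Pb_\alpha[x_o\longleftrightarrow\infty]\ \ge\ \frac c2\big(1-e^{-(\alpha-1/2)m}\big)\ \ge\ \frac c2\,(1-e^{-m})\min\{\alpha-1/2,\,1\}.\qedhere
\]
\end{proof}

\begin{rem}
The proof also allows killing at the vertices, in the mild sense of \cite[Remark~9(2)]{CDL}. Suppose that \eqref{eq:ab} holds with the killing rate at $x$ included in $w(x)$, and that $X$ started from $x_o$ is never killed with probability $h>0$. The sum in \eqref{eq:exit} is then the probability of leaving $S$ alive, which is at least $h$. Thus $\kappa$ is replaced by $h\kappa$, and nothing else changes.
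\end{rem}

\end{document}
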